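# The Cohen–Macaulay problem for finite unitary spaces: rational sphericity and a torsion obstruction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $V$ be a unitary space of dimension $n$ over $\mathbb F_{q^2}$, of characteristic $p$. For every $q\ge3$ and every $n$, we prove that the poset of non-degenerate subspaces of $V$, the poset of orthogonal decompositions, and the associated Quillen poset are Cohen–Macaulay over $\mathbb Q$. The integral statement fails over every finite field: for all $n\ge q+1$ these posets have mod $p$ homology below their top degree. The obstruction comes from a family of cohomology classes of finite unitary groups, which includes the exceptional Schur multipliers of $\mathrm{PSU}_4(3)$ and $\mathrm{PSU}_6(2)$. For the complex of frames, we determine exactly when it is rationally Cohen–Macaulay, prove that its homology in degree $n-2$ is non-zero for $q\geq3$, and answer a connectivity question of Piterman and Welker.

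## 1. Introduction

Throughout, $q=p^\nu$, $k=\mathbb F_{q^2}$, and $V$ is a $k$-space of dimension $n\ge2$ with a non-degenerate Hermitian form $(\ ,\ )$. Put $G=\mathrm{GU}(V)$. We consider three objects.

* $\mathcal S(V)$ is the poset of proper non-zero non-degenerate subspaces. It is the Phan geometry of type $A_{n-1}$.
* $\mathcal D(V)$ is the poset of orthogonal decompositions of $V$ into at least two non-zero parts, ordered by refinement.
* $\mathcal F(V)$ is the frame complex. Its simplices are the sets of pairwise orthogonal non-degenerate lines.

The first two have dimension $n-2$. The third is homotopy equivalent to the $(n-2)$-dimensional poset $\widehat{\mathcal F}(V)$ of non-empty simplices of size $\ne n-1$.

Write $\mathcal A_\ell(\Gamma)$ for the poset of non-trivial elementary abelian $\ell$-subgroups of a group $\Gamma$. Quillen [Q] proved that $\mathcal A_\ell(\mathrm{GL}_n(q))$ is Cohen–Macaulay when $\ell\mid q-1$. For a prime $\ell\mid q+1$, the unitary counterpart is $\mathcal A_\ell(G)_{>Z}$, where $Z$ is the central subgroup of order $\ell$. It is homotopy equivalent to $\mathcal D(V)$, and is isomorphic to $\mathcal A_\ell(\mathrm{PSU}_n(q))$ if $\ell\nmid n$; see [AS] and [PW, Props. 7.3, 7.6]. The problem is whether these unitary posets are Cohen–Macaulay.

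### Previous results

Devillers, Gramlich and Mühlherr [DGM] proved that $\mathcal S(V)$ is homotopy Cohen–Macaulay if $2^{n-2}(q+1)<q^2$. Piterman and Welker [PW] proved that $\widehat{\mathcal F}(V)$, $\mathcal S(V)$ and $\mathcal D(V)$ are Cohen–Macaulay over $\mathbb Q$ if $n\le q$. For a fixed field, both results cover only finitely many dimensions.

In the other direction, $\widehat{\mathcal F}(V)$ is not Cohen–Macaulay if $n\ge q^2-q+1$ [PW]. Some small exceptions were also known:

* $\mathcal S(V)$ is disconnected for $(n,q)=(3,2)$.
* $\pi_1\mathcal S(V)=C_3^2$ for $(n,q)=(4,3)$ [H].
* $\pi_1\mathcal F(V)=C_2^2$ for $(n,q)=(6,2)$ [PW].

To my knowledge, no failure of the Cohen–Macaulay property of $\mathcal S(V)$ or $\mathcal D(V)$ was known for any $q\ge4$.

Díaz Ramos [D] constructed top-degree homology for unitary Quillen posets and deduced Quillen's conjecture for odd primes. A proof for all primes is announced in [O]. These non-vanishing results do not decide the Cohen–Macaulay problem.

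### New results

**Theorem A.** *If $q\ge3$, then $\mathcal S(V)$ and $\mathcal D(V)$ are Cohen–Macaulay over $\mathbb Q$ for every $n$.*

The hypothesis is necessary for all $n\ge3$, by the exception $(3,2)$.

**Theorem B.** *Let $q$ be any prime power and let $n\ge q+1$.*

(a) *$\mathcal S(V)$ contains an explicit $(n-3)$-sphere whose class is non-zero in $\tilde H_{n-3}(\mathcal S(V);\mathbb F_p)$ and has non-zero image in $\tilde H_{n-3}(\mathcal D(V);\mathbb F_p)$.*

(b) *$\tilde H_{n-2-a}(\mathcal S(V);\mathbb F_p)\ne0$ whenever $1\le a\le n/(q+1)$.*

Thus the field-size hypothesis in [DGM] cannot be made independent of the rank.

**Corollary C.** *Let $q\ge3$, $n\ge3$ and $\ell\mid q+1$. The poset $\mathcal A_\ell(G)_{>Z}$ is Cohen–Macaulay over $\mathbb Q$. If $n\ge q+1$, its integral homology in degree $n-3$ is finite of order divisible by $p$, so it is not homotopy equivalent to a wedge of spheres. If $\ell\nmid n$, the same statements hold for $\mathcal A_\ell(\mathrm{PSU}_n(q))$.*

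This follows from Theorems A and B together with [PW, Prop. 7.3, Cor. 7.4, Prop. 7.6]. In particular, every prime occurs as torsion in the homology of the Quillen complex of some simple group. Torsion in a Quillen complex was found earlier by Shareshian [S], for $\mathcal A_3(S_{13})$.

The source of the torsion is the following. Let $\delta=\Lambda^nV$ be the determinant module of $G$.

**Theorem D.** *If $n=a(q+1)$ with $a\geq1$, then $H^{a(q-1)}(G,\delta)\ne0$. Consequently*
$$\dim H^{a(q-1)}\big(\mathrm{PSU}_{a(q+1)}(q),\mathbb F_p\big)\ge2\nu .$$

The degree is $2$ exactly when $(n,q)=(4,3)$ or $(6,2)$. These cases give the exceptional parts $C_3^2$ and $C_2^2$ of the Schur multipliers of $\mathrm{PSU}_4(3)$ and $\mathrm{PSU}_6(2)$. The three small exceptions above are therefore the first members of one infinite family.

For frames, put $w_r=(q^r-(-1)^r)/(q+1)$.

**Theorem E.**

(a) *If $q\ge3$, then $\tilde H_{n-2}(\mathcal F(V);\mathbb Q)\ne0$ for every $n\geq 2$.*

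(b) *Let $r\ge2$, with $r$ even or $q$ odd. If $n=w_r+r$, then $\tilde H_{n-r-1}(\mathcal F(V);\mathbb Q)\ne0$. In particular, $\widehat{\mathcal F}(V)$ is Cohen–Macaulay over $\mathbb Q$ if and only if $n\le q$.*

(c) *If $n=a(q+1)$, then $\tilde H_j(\mathcal F(V);\mathbb F_p)\ne0$ for some $j\le n-2a-1$.*

Part (a) is the non-vanishing statement that motivated [PW]. For $q\geq3$, [PW, Lemma 6.3] shows that $\tilde H_{n-r-1}(\mathcal F(V);\mathbb Q)$ vanishes when $r<n<w_r+r$, so (b) proves that bound sharp. After their Remark 6.5, Piterman and Welker ask whether $\mathcal F(V)$ is $\lfloor n/2\rfloor$-connected for $n\ge7$ and $q\ge3$. By (c) it is not, for $q=3$ and $n=8,12,16,\dots$

I do not decide whether $\mathcal S(V)$ is homotopy Cohen–Macaulay throughout the remaining range $n\le q$.

### Methods

Theorem A uses the refinement of Garland's method by angles between subspaces. This is due to Dymara–Januszkiewicz [DJ], Kassabov [K] and Grinbaum-Reizis–Oppenheim [GO]. The threshold $1/2$ for path diagrams also appears in [LLO]. The point is to apply the method to $\mathcal S(V)$, whose diagram is a path, rather than to frames. We give a direct proof.

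Theorems B and D require a new construction. We take the Koszul extension between a Frobenius twist and $\Lambda^q$, familiar from functor cohomology [FFSS], and form its trace using the Hermitian form. On the stabilizer of an isotropic vector, this class is an affine volume. We evaluate it on an orthoscheme. The use of orthoschemes, and of central elements to kill cohomology, is borrowed from the theory of scissors congruence.

The rational parts of Theorem E use Weil representations.

## 2. Rational vanishing

In this section $q\ge3$. Choose uniformly at random a complete flag $U_1<\dots<U_{c-1}$ of non-degenerate subspaces in a unitary space of dimension $c$. Conditionally on some members, the rest of the flag consists of independent uniform flags in the successive orthogonal gaps.

For $0<a<b<c$, let $\rho(a,b;c)$ be the maximum of $\mathbb E[f(U_a)g(U_b)]$ over real functions $f,g$ of mean $0$ and variance $1$.

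**Lemma 2.1.** $\displaystyle \rho(a,b;c)^2\le\frac{a(c-b)}{b(c-a)}$.

*Proof.* First let $c=3$. The incidence matrix $M$ of the projective plane of order $q^2$ satisfies $MM^{T}=q^2I+J$, where $J$ is the all-ones matrix. So it has norm $q$ on vectors with sum zero. The incidence graph between non-degenerate points and non-degenerate lines is regular of degree $q^2-q$. Extending functions by zero gives
$$\rho(1,2;3)\le \frac q{q^2-q}\le\frac12 .$$

Next we show that $\rho(a,b;c)<1$ always. Any two complete flags are joined by moves that change one member at a time. Indeed, flags with the same $U_1$ are joined by induction on $c$. If $L\perp L'$, one move changes $L<L+L'<\cdots$ into $L'<L+L'<\cdots$. Finally, the orthogonality graph on non-degenerate lines is connected for $c\ge3$ [PW, Thm. 1.1]. If $\rho=1$, then $f(U_a)=g(U_b)$ identically. This function is invariant under all moves, so it is constant, a contradiction.

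Now induct on $c\ge4$. The $U_i$ form a Markov chain, so
$$\rho(a,b;c)\le\prod_{j=a}^{b-1}\rho(j,j+1;c).$$
The claimed bounds multiply in the same way, so it suffices to bound $\rho=\rho(j,j+1;c)$. Passing to orthogonal complements if necessary, assume $j+2<c$.

Put $X=U_j$, $Y=U_{j+1}$ and $Z=U_{j+2}$. Choose extremal $f(X)$ and $g(Y)$, so that $\mathbb E[f|Y]=\rho g$ and $\mathbb E[g|X]=\rho f$. Let $u=\mathbb E[g|Z]$ and $t=\mathbb E[u^2]$. Then $\mathbb E[f|Z]=\rho u$, and hence $\mathbb E[fu]=\rho t$. Write $\alpha=\rho(j,j+1;j+2)$ and $\beta=\rho(1,2;c-j)$.

Average the covariance of $f,g$ conditional on $Z$, and that of $g,u$ conditional on $X$. By Cauchy–Schwarz,
$$\rho(1-t)\le\alpha\sqrt{(1-\rho^2t)(1-t)},\qquad t(1-\rho^2)\le\beta\sqrt{(1-\rho^2)(t-\rho^2t^2)}.$$
The second inequality uses $\|\mathbb E[u|X]\|\ge\mathbb E[fu]=\rho t$. Squaring gives
$$\rho^2(1-t)\le\alpha^2(1-\rho^2t),\qquad t(1-\rho^2)\le\beta^2(1-\rho^2t).$$
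The last inequality says that $1-t\ge(1-\beta^2)(1-\rho^2t)$. Since $1-\rho^2t>0$, we obtain $\rho^2(1-\beta^2)\le\alpha^2$. By induction,
$$\alpha^2\le\frac j{2(j+1)},\qquad 1-\beta^2\ge\frac{c-j}{2(c-j-1)}.$$
Hence $\rho^2\le\frac{j(c-j-1)}{(j+1)(c-j)}$, as required. ∎

**Proof of Theorem A.** Let $I=\{1,\dots,n-1\}$. For $J\subseteq I$, let $\mathcal H_J$ be the space of real functions of a random complete flag of $V$ that depend only on the $U_i$ with $i\notin J$. Let $P_J$ be the orthogonal projection onto $\mathcal H_J$.

Up to signs, a cochain of degree $n-2-j$ on $\mathcal S(V)$ is a family $f_{i_1\dots i_j}\in\mathcal H_{\{i_1,\dots,i_j\}}$, alternating in the indices. The coboundary and its adjoint are
$$(df)_T=\sum_{i\notin T}f_{iT},\qquad (d^*f)_K=\sum_{s=0}^j(-1)^sP_Kf_{K\setminus i_s},$$
where $|T|=j-1$ and $K=\{i_0<\dots<i_j\}$. It suffices to show that $df=0$ and $d^*f=0$ imply $f=0$ when $j\ge1$.

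Let $K=T\cup\{i,i'\}$. Let $\lambda_T(i,i')$ be the maximal correlation of $U_i$ and $U_{i'}$ conditional on the $U_h$ with $h\notin K$. Then
$$\langle f_{iT},f_{i'T}\rangle\ge\langle P_Kf_{iT},P_Kf_{i'T}\rangle-\lambda_T(i,i')\,\|f_{iT}\|\,\|f_{i'T}\|.$$
Fix $K$ and put $a_s=(-1)^sP_Kf_{K\setminus i_s}$, so that $\sum_s a_s=0$. The projected terms belonging to $K$ add up to
$$-\sum_{s\ne s'}\langle a_s,a_{s'}\rangle=\sum_s\|a_s\|^2\ge0.$$
Expanding $0=\|df\|^2$ therefore gives
$$0\ge\sum_T\Big(\sum_{i\notin T}\|f_{iT}\|^2-\sum_{\substack{i,i'\notin T\\ i\neq i'}}\lambda_T(i,i')\|f_{iT}\|\|f_{i'T}\|\Big).\tag{1}$$

Fix $T$. Write $I\setminus T=\{t_1<\dots<t_m\}$, and put $t_0=0$, $t_{m+1}=n$ and $\gamma_s=1/(t_{s+1}-t_s)$. By conditional independence, $\lambda_T(t_s,t_{s'})=0$ if $|s-s'|>1$. Lemma 2.1 says that
$$\lambda_T(t_s,t_{s+1})\le\frac{\gamma_s}{\sqrt{(\gamma_{s-1}+\gamma_s)(\gamma_s+\gamma_{s+1})}}.$$
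Write $\|f_{t_sT}\|=y_s\sqrt{\gamma_{s-1}+\gamma_s}$, and set $y_0=y_{m+1}=0$. The term of (1) indexed by $T$ is at least $\sum_{s=0}^m\gamma_s(y_s-y_{s+1})^2$. Hence all $y_s$ vanish, and $f=0$.

So $\mathcal S(V)$ has no reduced rational homology below its top degree. Its open intervals are posets of the same kind, so it is Cohen–Macaulay over $\mathbb Q$. By [PW, Cor. 2.7], this property for $\mathcal S(V)$ is equivalent to the same property for $\mathcal D(V)$. ∎

## 3. The torsion obstruction

From now on $q$ is arbitrary. Put $d=q-1$.

### 3.1. The sphere

Let $n=q+1+t$ with $t\ge0$. Choose isotropic vectors $e,f$ with $(e,f)=1$, and an orthonormal basis $u_1,\dots,u_d,u'_1,\dots,u'_t$ of $\langle e,f\rangle^\perp$.

List the elements of $\mathbb F_q$ as $s_1,\dots,s_q$. Since the norm $k\to\mathbb F_q$ is onto, there are $v_i\in ku_i$ with $(v_i,v_i)=s_{i+1}-s_i$. Put
$$x_i=f+v_1+\dots+v_{i-1}\qquad(1\le i\le q).$$
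For $i_1<\dots<i_j$, the differences $x_{i_{l+1}}-x_{i_l}$ are pairwise orthogonal, with non-zero norms $s_{i_{l+1}}-s_{i_l}$.

Label the vertices of the polytope $\Pi_t=\Delta^{q-1}\times[0,1]^t$ by the vectors $x_i+\sum_j\epsilon_ju'_j$, where $\epsilon_j\in\{0,1\}$. For a non-empty face $\Phi$, let $U(\Phi)$ be the span of $e$ and the labels of $\Phi$.

This space is spanned by $e$, one label, and $\dim\Phi$ pairwise orthogonal non-isotropic vectors of $\langle e,f\rangle^\perp$. Every label pairs to $1$ with $e$. So $U(\Phi)$ is non-degenerate of dimension $\dim\Phi+2$. It contains no other labels, because $e,x_1,\dots,x_q,u'_1,\dots,u'_t$ is a basis. Thus $\Phi\mapsto U(\Phi)$ embeds the barycentric subdivision of the $(n-3)$-sphere $\partial\Pi_t$ in $\mathcal S(V)$.

Sending a chain of subspaces to its set of successive orthogonal gaps defines a $G$-equivariant simplicial map
$$g:\operatorname{sd}\mathcal S(V)\to\mathcal D(V).$$
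To prove Theorem B(a), we show that $g_*[\partial\Pi_t]\ne0$ modulo $p$.

### 3.2. From group cohomology to complexes

For $P\le G$, let $\mathbf D(P)$ be the derived category of $kP$-modules. Write $M[i]$ for a module $M$ placed in homological degree $i$. Then $H^i(P,\delta)=\operatorname{Hom}_{\mathbf D(P)}(k,\delta[i])$.

Call a finite simplicial $P$-complex $X$ *admissible* if the stabilizer of each non-empty simplex has a normal $p'$-subgroup that fixes the vertices of the simplex and acts non-trivially on $\delta$. Let $C(X)$ be the augmented oriented chain complex over $k$, graded by the number of vertices. Thus $C_0(X)=k$ and $H_j(C(X))=\tilde H_{j-1}(X;k)$.

**Lemma 3.1.** *If $X$ is admissible, every morphism $k\to\delta[i]$ in $\mathbf D(P)$ extends uniquely to $C(X)$. In particular, if $H^i(P,\delta)\ne0$, then $\tilde H_j(X;k)\ne0$ for some $j\le i-1$.*

*Proof.* For $j\ge1$, the module $C_j(X)$ is a sum of modules induced from the orientation characters $o_\sigma$ of stabilizers $P_\sigma$. A normal $p'$-subgroup of $P_\sigma$ has no invariants on $o_\sigma\otimes\delta$, so $H^*(P_\sigma,o_\sigma\otimes\delta)=0$. By Shapiro's lemma, $\operatorname{Ext}^*_{kP}(C_j(X),\delta)=0$. Hence $C(X)/k$ has no non-zero morphism to any shift of $\delta$. This proves the first assertion.

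A complex that is exact in degrees $\le i$ has no non-zero morphism to $\delta[i]$. This proves the second. ∎

We will construct classes as follows. Suppose a bounded complex $C$ of $kP$-modules has homology only in degree $m$. An invariant cycle in $C_j$ and a $P$-map $H_m(C)\to\delta$ give a morphism
$$k[j]\to C\simeq H_m(C)[m]\to\delta[m],\tag{2}$$
that is, a class in $H^{m-j}(P,\delta)$. An equivariant chain map between two such complexes that respects the cycles and the maps to $\delta$ preserves this class.

### 3.3. A class in dimension $q+1$

In §§3.3 and 3.4, let $n=q+1$. For a $k$-space $W$, consider the exact Koszul complex $K_j(W)=\Lambda^jW\otimes S^{q-j}W$, for $0\le j\le q$, with
$$\partial(a_1\wedge\dots\wedge a_j\otimes s)=\sum_i(-1)^{i-1}a_1\wedge\dots\widehat{a_i}\dots\wedge a_j\otimes a_is .$$
Let $K'(W)$ be its part in degrees $\le d$. This has homology only in degree $d$, and $\partial$ identifies that homology with $\Lambda^qW$.

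The subspace $V^{(q)}=\{v^q:v\in V\}$ of $S^qV$ is $G$-isomorphic to $V^*$, by $v^q\mapsto(\,\cdot\,,v)$. The identity of $V$ therefore gives a $G$-invariant element
$$\zeta=e\otimes f^q+f\otimes e^q+\sum_{i=1}^d u_i\otimes u_i^q\ \in V\otimes K_0(V).$$
Apply (2) to the complex $V\otimes K'(V)$, the cycle $\zeta$, and the wedge product $V\otimes\Lambda^qV\to\delta$. We obtain a class
$$c\in H^d(G,\delta).$$

Let $P$ be the stabilizer of the vector $e$. Put
$$E=e^\perp,\qquad W=V/ke,\qquad W_0=E/ke,\qquad \overline K=K'(W)/K'(W_0).$$
We use the same letters for vectors of $V$ and their images in $W$. Since $\dim W_0=q-1$, the complex $K'(W_0)$ is exact. So $\overline K$ has homology only in degree $d$, equal to $\Lambda^qW$. We identify this with $\delta$ by $\omega\mapsto e\wedge\omega$.

The affine space $\mathbb A=f+W_0\subset W$ is $P$-stable. For $x\in\mathbb A$ we have $x^q-f^q=(x-f)^q\in S^qW_0$. So $f^q$ is a $P$-invariant element of $\overline K_0$.

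**Lemma 3.2.** *The restriction $c|_P$ is the class (2) of the cycle $f^q\in\overline K_0$.*

*Proof.* The $P$-stable subcomplex
$$N=V\otimes K'(ke)+E\otimes K'(E)+ke\otimes K'(V)$$
of $V\otimes K'(V)$ contains $\zeta$. Put $V_0=\langle e,f\rangle^\perp$. As a complex of vector spaces,
$$N=\big(f\otimes K'(ke)\big)\oplus\big(V_0\otimes K'(E)\big)\oplus\big(e\otimes K'(V)\big).$$
So $N$ has homology only in degree $d$, equal to $(V_0\otimes\Lambda^qE)\oplus(e\otimes\Lambda^qV)$.

Define $\pi:N\to\overline K$ to be zero on the first two summands, and to send $e\otimes\kappa$ to the image of $\kappa$. This map kills the $P$-stable subcomplex $V\otimes K'(ke)+E\otimes K'(E)$, and it is equivariant on $e\otimes K'(V)$. So it is $P$-equivariant. It sends $\zeta$ to $f^q$. On homology it agrees with the wedge product, since $V_0\wedge\Lambda^qE\subseteq\Lambda^{q+1}E=0$. ∎

### 3.4. The class is a volume

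Let $h_m$ be the complete homogeneous symmetric polynomial of degree $m$. For $a_1,\dots,a_j\in\mathbb A$, with $1\le j\le q$, define
$$Y(a_1,\dots,a_j)=(-1)^{j-1}\,a_1\wedge\dots\wedge a_j\otimes h_{q-j}(a_1,\dots,a_j)\in K_j(W).$$
Put $Y(\varnothing)=f^q$. The map $Y$ is alternating, and it is $P$-equivariant modulo $K(W_0)$.

**Lemma 3.3.** *Modulo $K(W_0)$,*
$$\partial Y(a_1,\dots,a_j)\equiv\sum_i(-1)^{i-1}Y(a_1,\dots,\widehat{a_i},\dots,a_j).$$

*Proof.* For $j=1$ this says $a_1^q\equiv f^q$. Let $j\ge2$. We have
$$a_i\,h_{q-j}(a_1,\dots,a_j)=h_{q-j+1}(a_1,\dots,a_j)-h_{q-j+1}(a_1,\dots,\widehat{a_i},\dots,a_j).$$
It follows that the left side of the lemma minus the right side is
$$(-1)^{j-1}(a_2-a_1)\wedge\dots\wedge(a_j-a_1)\otimes h_{q-j+1}(a_1,\dots,a_j).$$
The first tensor factor lies in $\Lambda^{j-1}W_0$.

The polynomial $h_{q-j+1}(X_1,\dots,X_j)$ is the divided difference of $T^q$ at $X_1,\dots,X_j$. In characteristic $p$ we have $(T-b)^q=T^q-b^q$, and constants have zero divided difference when $j\ge2$. So this polynomial is invariant under simultaneous translation of its variables. The second factor therefore equals $h_{q-j+1}(0,a_2-a_1,\dots,a_j-a_1)$, which lies in $S^{q-j+1}W_0$. ∎

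**Proposition 3.4.** *For $n=q+1$, we have $c\ne0$, and $g_*[\partial\Pi_0]\ne0$ in $\tilde H_{q-2}(\mathcal D(V);k)$.*

*Proof.* For $\tau\subseteq\mathbb A$, let $U_\tau$ be the preimage in $V$ of the span of $\tau$. Let $\Sigma$ be the complex of linearly independent sets $\sigma\subseteq\mathbb A$, of size at most $d$, such that $U_\tau$ is non-degenerate for every non-empty $\tau\subseteq\sigma$. By §3.1, it contains the boundary of the simplex $\{x_1,\dots,x_q\}$.

The $P$-complex $\Sigma$ is admissible. Indeed, consider the isometries that are the identity on $U_\sigma$ and scalar on $U_\sigma^\perp$. They form a central subgroup of $P_\sigma$ of order $q+1$, which fixes $\sigma$ pointwise. The determinant is non-trivial on it, because $0<\dim U_\sigma^\perp<q+1$.

The $G$-complex $\mathcal D(V)$ is also admissible. For a chain of decompositions, use the isometries that are scalar on each part of the finest one. Again, every part has dimension strictly between $0$ and $q+1$.

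By Lemma 3.1, $c$ has a unique extension $\tilde c:C(\mathcal D(V))\to\delta[d]$. Barycentric subdivision and the maps $\tau\mapsto U_\tau$ and $g$ give a $P$-chain map $\phi:C(\Sigma)\to C(\mathcal D(V))$, which is the identity in degree $0$. Thus $\tilde c\,\phi$ extends $c|_P$.

By Lemmas 3.2 and 3.3, the chain map $Y:C(\Sigma)\to\overline K\simeq\delta[d]$ also extends $c|_P$. By uniqueness, $\tilde c\,\phi=Y$ in $\mathbf D(P)$.

Evaluate both sides on the homology class of $\partial(x_1,\dots,x_q)\in C_d(\Sigma)$. Lemma 3.3 with $j=q$ gives
$$\tilde c_*\big(g_*[\partial\Pi_0]\big)=\pm\, e\wedge x_1\wedge\dots\wedge x_q\ne0 .$$
So the homology class is non-zero and $\tilde c\ne0$. By uniqueness of extensions, $c\ne0$. ∎

### 3.5. Proof of Theorem B

(a) Induct on $t=n-q-1$. The case $t=0$ is Proposition 3.4. Let $t\ge1$, $L=ku'_t$ and $V'=L^\perp$.

The link of the vertex $\xi=\{V',L\}$ in $\mathcal D(V)$ is $\mathcal D(V')$. Passing to local homology at $\xi$ gives a map
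$$\operatorname{res}:\tilde H_{n-3}(\mathcal D(V);\mathbb F_p)\to\tilde H_{n-4}(\mathcal D(V');\mathbb F_p).$$
Every $U(\Phi)$ contains $e$, so none equals $L$. The only face with $U(\Phi)=V'$ is the facet $\Pi_{t-1}\times\{0\}$. Hence exactly one vertex of the twice subdivided sphere $\partial\Pi_t$ maps to $\xi$.

The link of that vertex is the twice subdivided sphere $\partial\Pi_{t-1}$. On this link, our map is the corresponding map for $V'$. Therefore
$$\operatorname{res}\,g_*[\partial\Pi_t]=\pm g_*[\partial\Pi_{t-1}]\ne0 .$$

(b) Let $B(V)$ be the complex over $\mathbb F_p$ whose basis in degree $j$ consists of the ordered orthogonal decompositions $(V_1,\dots,V_j)$ of $V$ into non-zero parts. The differential is the alternating sum of the mergers of adjacent parts. Then $H_j(B(V))=\tilde H_{j-2}(\mathcal S(V);\mathbb F_p)$. For a line, $B$ is $\mathbb F_p$ in degree $1$.

If $V=V'\perp V''$, the signed shuffle product is a chain map $B(V')\otimes B(V'')\to B(V)$, because mixed mergers cancel in pairs. It has a left inverse that is also a chain map. This inverse cuts a decomposition at $V'$ if $V'$ is the sum of an initial segment, and sends it to zero otherwise. So the shuffle product is injective on homology.

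By (a), $H_q(B(V'))\ne0$ when $\dim V'=q+1$. Decompose $V$ into $a$ such spaces and $n-a(q+1)$ lines. The Künneth formula gives $H_{n-a}(B(V))\ne0$. ∎

## 4. Divided powers of the class

**Proof of Theorem D.** Let $R(V)$ be the reduced bar construction on the symmetric algebra of $V$. In degree $j$ it is spanned by the multilinear symbols $[a_1|\dots|a_j]$, with each $a_i$ homogeneous of positive degree. The differential is
$$\partial[a_1|\dots|a_j]=\sum_{i=1}^{j-1}(-1)^i[a_1|\dots|a_ia_{i+1}|\dots|a_j].$$
The *weight* of a symbol is $\sum\deg a_i$. We use two standard facts.

* The shuffle product $*$ makes $R(V)$ a graded-commutative differential algebra, in which $[b]*[b]=0$.
* Its homology algebra is $\Lambda V$, generated by the cycles $[v]$ with $v\in V$. In particular, the weight $m$ summand has homology only in degree $m$, equal to $\Lambda^mV$.

For an orthonormal basis $b_1,\dots,b_n$ of $V$, put
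$$z_a(V)=\sum_{i_1<\dots<i_a}[b_{i_1}]*[b_{i_1}^q]*\dots*[b_{i_a}]*[b_{i_a}^q].$$
This is a cycle of degree $2a$ and weight $a(q+1)$. Up to sign, it is the image of the identity element of $\Lambda^aV\otimes\Lambda^aV^{(q)}\cong\operatorname{End}(\Lambda^aV)$ under multiplication in $R(V)$. So it is $G$-invariant. If $n=a(q+1)$, construction (2) gives a class $c_a\in H^{n-2a}(G,\delta)$.

We first check that $c_1=\pm c$. Define $\iota:K'_j(V)\to R_{j+1}(V)$ by
$$\iota(a_1\wedge\dots\wedge a_j\otimes s)=\sum_{\sigma\in S_j}\operatorname{sgn}(\sigma)[a_{\sigma(1)}|\dots|a_{\sigma(j)}|s].$$
The terms merging two of the $a_i$ cancel, and the remaining terms give $\partial\iota=-\iota\partial$. Hence $v\otimes\kappa\mapsto[v]*\iota(\kappa)$ is a chain map $V\otimes K'(V)\to R(V)$ of degree $2$. It sends $\zeta$ to $z_1(V)$. Moreover
$$\iota\big(\partial(a_1\wedge\dots\wedge a_q)\big)=(-1)^{q-1}[a_1]*\dots*[a_q],$$
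so it induces the wedge product on homology, up to sign. Thus $c_1=\pm c\ne0$.

For general $a$, write $V=V_1\perp\dots\perp V_a$ with $\dim V_i=q+1$. Multiplication $\bigotimes_iR(V_i)\to R(V)$ is a quasi-isomorphism, equivariant for $\prod_i\mathrm{GU}(V_i)$. The cycle $z_a(V)$ is the image of
$$\sum_{m_1+\dots+m_a=a}z_{m_1}(V_1)\otimes\dots\otimes z_{m_a}(V_a).$$
A term with some $m_i\ge2$ lies in an exact direct summand, because $\Lambda^{m_i(q+1)}V_i=0$. Only the term with all $m_i=1$ remains. So $c_a$ restricts to $\pm\, c_1\times\dots\times c_1$, which is non-zero by the Künneth formula.

Finally, $H^*(\mathrm{SU}(V),k)=\bigoplus_{j=0}^{q}H^*(G,\delta^{j})$. Applying the automorphisms of $k$ to $c_a$ gives non-zero classes with coefficients in each $\delta^{p^i}$. There are $2\nu$ such characters, since $p$ has order $2\nu$ modulo $q+1$. Dividing by the centre, which is a $p'$-group, does not change mod $p$ cohomology. ∎

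**Proof of Theorem E(c).** The $G$-complex $\mathcal F(V)$ is admissible. For a partial frame, use the isometries that are scalar on each of its lines and trivial on their orthogonal complement. Now apply Lemma 3.1 and Theorem D. ∎

## 5. Rational homology of frames

We use two published facts.

1. The function $g\mapsto(-1)^j(-q)^{\dim\ker(g-1)}$ is the character of a complex representation $\omega_j$ of $\mathrm{GU}_j(q)$, the Weil representation [Gé].
2. The unipotent classes of $\mathrm{GL}_j(Q)$ and of $\mathrm{GU}_j(q)$ are indexed by their Jordan types $\lambda\vdash j$. There are polynomials $z_\lambda$ such that the centralizer orders are $z_\lambda(Q)$ and $(-1)^jz_\lambda(-q)$, respectively [W].

Let $\chi$ be a complex character of $\mathrm{GU}_1(q)$. Define
$$M_\chi(x,t)=\sum_{j\ge0}\frac{t^j}{|\mathrm{GU}_j(q)|}\sum_{g\in \mathrm{GU}_j(q)}\chi(\det g)\,x^{\dim\ker(g-1)},\qquad b_j(x)=\frac{\prod_{i=0}^{j-1}\big(x-(-q)^i\big)}{|\mathrm{GU}_j(q)|}.$$

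**Lemma 5.1.** *If $\chi\ne1$, then $M_\chi=\sum_jb_j(x)t^j$. For the trivial character, $M_1=(1-t)^{-1}\sum_jb_j(x)t^j$.*

*Proof.* Put $N_Q(x,t)=\sum_\lambda x^{l(\lambda)}t^{|\lambda|}/z_\lambda(Q)$, where $l(\lambda)$ is the number of parts. The generalized $1$-eigenspace of an isometry is non-degenerate. Splitting it off shows that $M_\chi(x,t)$ is $N_{-q}(x,-t)$ times a series independent of $x$. Therefore
$$M_\chi(x,t)=M_\chi(1,t)\,\frac{N_{-q}(x,-t)}{N_{-q}(1,-t)}.$$
Here $M_\chi(1,t)$ equals $1$ if $\chi\ne1$, and equals $(1-t)^{-1}$ otherwise.

Apply the same factorization to $\mathrm{GL}_j(Q)$, with trivial character and $x=Q^s$. By Burnside's lemma, the coefficient of $t^j$ counts the orbits on $\operatorname{Hom}(\mathbb F_Q^s,\mathbb F_Q^j)$. These orbits correspond to the subspaces of $\mathbb F_Q^s$ of codimension at most $j$. Hence
$$\frac{N_Q(x,t)}{N_Q(1,t)}=\sum_jt^j\,\frac{\prod_{i<j}(x-Q^i)}{|\mathrm{GL}_j(Q)|}.$$
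Each coefficient is polynomial in $x$ and rational in $Q$, so this holds identically. Substitute $Q=-q$, replace $t$ by $-t$, and use $|\mathrm{GL}_j(-q)|=(-1)^j|\mathrm{GU}_j(q)|$. ∎

Fix $r\ge1$. Put
$$\Omega_j=\omega_j^{\otimes r}\otimes(\chi\circ\det),\qquad a_j=\dim\Omega_j^{\mathrm{GU}_j(q)},\qquad\varepsilon=(-1)^r\chi(-1).$$
Then $a_j$ is $(-1)^{rj}$ times the coefficient of $t^j$ in $M_\chi((-q)^r,t)$.

Tensor the augmented complex of $\mathbb C$-chains on $\mathcal F(V)$ with $\Omega_n$, and take $G$-invariants. Call the result $\mathcal K$, graded by the number of vertices. Both operations are exact, so $H_m(\mathcal K)\ne0$ implies $\tilde H_{m-1}(\mathcal F(V);\mathbb Q)\ne0$.

**Lemma 5.2.** *For $0\le m\le n$,*
$$\dim\mathcal K_m=\begin{cases}\binom{a_1}{m}\,a_{n-m}&\text{if }\varepsilon=1,\\[3pt]\binom{a_1+m-1}{m}\,a_{n-m}&\text{if }\varepsilon=-1.\end{cases}$$

*Proof.* The group $G$ is transitive on partial frames of size $m$. The stabilizer is $(\mathrm{GU}_1(q)\wr S_m)\times\mathrm{GU}_{n-m}(q)$, and its orientation character is the sign of $S_m$. So $\dim\mathcal K_m$ is the dimension of the invariants of this stabilizer on $\operatorname{sgn}\otimes\,\Omega_n$.

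The characters of the $\Omega_j$ are multiplicative on orthogonal sums. Consider a monomial matrix whose permutation is an $l$-cycle and whose non-zero entries have product $y$. Its determinant is $(-1)^{l-1}y$. Its fixed space has dimension $1$ if $y=1$, and $0$ otherwise. So its trace on $\Omega_l$ is $\varepsilon^{l-1}\operatorname{tr}(y\mid\Omega_1)$.

It follows that $\Omega_m$ restricts to the wreath product as $\Omega_1^{\otimes m}$ if $\varepsilon=1$, and as $\operatorname{sgn}\otimes\,\Omega_1^{\otimes m}$ if $\varepsilon=-1$. The invariants of the wreath product on $\operatorname{sgn}\otimes\,\Omega_m$ are therefore $\Lambda^m\mathbb C^{a_1}$ and $S^m\mathbb C^{a_1}$, respectively. ∎

**Proof of Theorem E(a).** Take $r=3$ and $\chi=1$, so that $\varepsilon=-1$. At $x=-q^3$, the sequence $b_0,b_1,\dots$ is $1,-w_3,w_3,-1,0,0,\dots$. By Lemma 5.1,
$$a_0=1,\qquad a_1=u:=q^2-q,\qquad a_2=1,\qquad a_j=0\quad(j\ge3).$$
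Put $s_m=\binom{u+m-1}m$. The complex $\mathcal K$ has three non-zero terms, in degrees $n$, $n-1$ and $n-2$. Their dimensions are $s_n$, $us_{n-1}$ and $s_{n-2}$.

For $n\ge2$ we have $s_n\le\frac{u+1}2s_{n-1}$ and $s_{n-2}\le s_{n-1}$. Since $u\ge6$,
$$\dim H_{n-1}(\mathcal K)\ge us_{n-1}-s_n-s_{n-2}\ge\tfrac{u-3}2\,s_{n-1}>0.\qquad∎$$

**Proof of Theorem E(b).** Since $r$ is even or $q$ is odd, there is a character $\chi\ne1$ with $\chi(-1)=(-1)^r$. For this character $\varepsilon=1$. Lemma 5.1 gives $a_1=w_r$, $a_r=1$, and $a_j=0$ for $j>r$.

Let $n=w_r+r$. By Lemma 5.2, $\mathcal K_m\neq0$ requires both $m\le w_r$ and $n-m\le r$. So $\mathcal K$ is one-dimensional and concentrated in degree $w_r=n-r$. Hence $\tilde H_{n-r-1}(\mathcal F(V);\mathbb Q)\ne0$.

For $r=2$, this says that $\widehat{\mathcal F}(V)$ has rational homology below its top degree when $n=q+1$. For $n>q+1$, the same poset occurs as the interval above a partial frame of size $n-q-1$. So $\widehat{\mathcal F}(V)$ is not Cohen–Macaulay over $\mathbb Q$ for any $n\ge q+1$. For $n\le q$ it is Cohen–Macaulay over $\mathbb Q$, by [PW, Thm. 1.4]. ∎
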